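\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Traces of powers of the antipode and\\ applications to square-free dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andruskiewitsch asked whether a Hopf algebra of square-free dimension in characteristic
zero must be semisimple. We do not settle this question. We reduce it, for any number of
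prime factors, to a divisibility property of the traces of the even powers of the
antipode $S$.

First, we show that if a power of $S^2$ has $p$-power order and trace zero, then $p^2$
divides the dimension. Second, we show that a Hopf algebra of square-free dimension $n$ is
semisimple if and only if every non-zero trace $\Tr(S^{2j})$ divides $n$. For integral
finite tensor categories we give a similar criterion in terms of codegrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Traces of powers of the antipode}

Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field $k$ of
characteristic zero. By a theorem of Larson and Radford \cite{LR1,LR2}, $H$ is
non-semisimple exactly when $\Tr(S^2)=0$. The operator $S^2$ has finite order, so this is
a vanishing sum of $\dim H$ roots of unity. If their orders are powers of a prime $p$, then
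$p$ divides $\dim H$. The Hopf algebra structure supplies a second factor of $p$, and it
does so for every power of $S^2$.

\begin{thm}\label{thm:A}
Let $p$ be a prime. If some power of $S^2$ has $p$-power order and trace zero, then $p^2$
divides $\dim H$.
\end{thm}

\subsection{Application to square-free dimensions}

It is an open question \cite[Question~6.5]{An} whether a non-semisimple Hopf algebra can
have square-free dimension. Theorem~\ref{thm:A} rules this out when $S^2$ has prime power
order. Our main result makes no assumption on this order.

\begin{thm}\label{thm:B}
Let $H$ have square-free dimension $n$. The following are equivalent.
\begin{enumerate}
\item $H$ is semisimple.
\item Every power of $S^2$ is the identity or has trace zero.
\item Every non-zero trace $\Tr(S^{2j})$ divides $n$.
\item No non-zero trace $\Tr(S^{2j})$ is divisible by the square of an odd prime factor
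of $n$.
\end{enumerate}
\end{thm}

This falls short of an answer to the question, because we are unable to prove (3) or (4)
for all Hopf algebras of square-free dimension. Example~\ref{ex:excess} shows that the
analogue of (3) fails for general automorphisms of non-semisimple Hopf algebras.

\subsection{Application to finite tensor categories}

In a finite tensor category the role of the traces is played by the codegrees of
\cite{EGNO,EN}. To an integral finite tensor category $\cC$ of Frobenius--Perron dimension$n$ we attach non-zero algebraic integers $\phi_i$, which we call its \emph{reduced
codegrees}; see Section~\ref{sec:cat}. One of them is $n^2$.

\begin{thm}\label{thm:C}
An integral finite tensor category of square-free dimension $n$ is semisimple if and only
if all its reduced codegrees divide $n^2$.
\end{thm}

\subsection{Comparison to earlier work}

Andruskiewitsch's question is settled in prime dimension by Zhu \cite{Zhu}, in dimension
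$pq$ by Zhen, Liu and Yu \cite{ZLY}, and for quasi-triangular Hopf algebras by Bao, Yu and
Zheng \cite{BYZ}. Finite tensor categories of dimension $p$ and $pq$ are semisimple by
\cite{EGNO} and \cite{EN}, respectively.

The closest predecessors of Theorems~\ref{thm:A} and~\ref{thm:B} are due to Ng. He proved
that $p^2$ divides $\Tr(S^{2p})$ for non-semisimple Hopf algebras of odd dimension $pq$
with $p\le q$ \cite{Ng1}, and that $4$ divides the dimension of a non-semisimple $H$ for
which $H$ and $H^*$ are unimodular \cite{Ng2}. We owe to these papers the idea of gaining a
factor $p$ from a distinguished group-like element, and a factor $2$ from an alternating
form. Our contribution is to carry this out for an arbitrary power of $S^2$, one prime at
a time, with no restriction on the other primes. Condition (2) in Theorem~\ref{thm:B} was
studied by Radford and Schneider \cite{RS}.

Theorem~\ref{thm:C} is a short consequence of the multiplicity formula of Etingof and
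Nikshych. Its proof adapts their congruence argument \cite[Sec.~4]{EN}.

\subsection*{Outline of the paper}

Section~\ref{sec:traces} collects the facts on integrals and twisted traces that we need.
In Section~\ref{sec:div} we prove two divisibility statements, from which
Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:main}.
Section~\ref{sec:ex} contains examples. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:cat}.

\subsection{Conventions}

We write $n=\dim H$ and $\sigma=S^2$. Divisibility always refers to the ring of algebraic
integers in $k$. We use the sumless Sweedler notation $\Delta(h)=h_{(1)}\otimes h_{(2)}$,
and for $f\in H^*$ we set
\[
f\rightharpoonup h=h_{(1)}f(h_{(2)}),\qquad h\leftharpoonup f=f(h_{(1)})h_{(2)} .
\]
The group of group-like elements of $H$ is $G(H)$. Elements $g\in G(H)$ and
$\gamma\in G(H^*)$ define Hopf algebra automorphisms
\[
\Ad_g(h)=ghg^{-1},\qquad
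\Ad^\gamma(h)=\gamma\rightharpoonup h\leftharpoonup\gamma^{-1}.
\]
The automorphisms $\Ad_g$, $\Ad^\gamma$ and $\sigma$ commute pairwise. Left multiplication
by $g$ is denoted by $L_g$.

For a prime $p$, an operator $\tau$ of finite order is uniquely a product
$\tau=\tau_p\tau_{p'}$ of two powers of $\tau$, where $\tau_p$ has $p$-power order and
$\tau_{p'}$ has order prime to $p$.

\section{Integrals and twisted traces}\label{sec:traces}

\subsection{Integrals and distinguished group-like elements}

Let $\lambda\in H^*$ be a non-zero right integral, and let $a\in G(H)$ and
$\alpha\in G(H^*)$ be the distinguished group-like elements. We use the following known
results.
\begin{itemize}
\item[(F1)] If $B\subset H$ is a Hopf subalgebra, then every finite-dimensional
$(H,B)$-Hopf module is free over $B$. In particular $H$ is free over $B$, and the order of
a group-like element of $H$ or $H^*$ divides $n$ \cite{NZ}.
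\item[(F2)] We have $\sigma^2=\Ad_a\Ad^\alpha$, so that $\sigma$ has finite order
\cite{Ra1}.
\item[(F3)] The bilinear form $(x,y)\mapsto\lambda(xy)$ is non-degenerate. There are a
sign $\epsilon$ and a power $c$ of $\alpha(a)$ such that
$\lambda(S(h))=c\,\lambda(ha^\epsilon)$ for all $h\in H$ \cite{Ra2}.
\item[(F4)] If $H$ is semisimple, then $\sigma=\id$. Otherwise $\Tr(\sigma)=0$
\cite{LR1,LR2}.
\end{itemize}
Other conventions replace $a$ or $\alpha$ by its inverse. This does not affect any
argument below.

\subsection{An orthogonality relation}

\begin{lemma}\label{lem:orth}
Let $\varphi$ be a Hopf algebra automorphism of $H$ of finite order. For $u,v\in G(H)$
fixed by $\varphi$, set
\[
t_\varphi(u,v)=\Tr\big(h\mapsto u\,\varphi(h)\,v^{-1}\big).
\]
If $t_\varphi(u,v)\neq0$, then $t_\varphi(u,v)=t_\varphi(u,u)=t_\varphi(v,v)$.
\end{lemma}

\begin{proof}
Suppose first that $\varphi=\id$, and write $t=t_{\id}$. Let $V$ be a finite-dimensional
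$H$-module with character $\chi_V$. The linear automorphism
$h\otimes w\mapsto h_{(1)}\otimes h_{(2)}w$ of $H\otimes V$ conjugates the operator
\[
h\otimes w\mapsto uhv^{-1}\otimes vw
\qquad\text{into}\qquad
h\otimes w\mapsto uhv^{-1}\otimes uw .
\]
Taking traces gives $t(u,v)\chi_V(v)=t(u,v)\chi_V(u)$. If $t(u,v)\ne0$, it follows that
$\chi_V(u)=\chi_V(v)$ for every $V$.

Right multiplication by $v$ is diagonalisable, and its eigenspaces $H_\omega$ are left
ideals. Hence
\[
t(u,v)=\sum_\omega\omega^{-1}\chi_{H_\omega}(u)
      =\sum_\omega\omega^{-1}\chi_{H_\omega}(v)=t(v,v).
\]
Since $S(uhv^{-1})=vS(h)u^{-1}$, we have $t(u,v)=t(v,u)$. Exchanging $u$ and $v$ thus gives
$t(u,v)=t(u,u)$.

Now let $\varphi$ have order $d$. Form the Hopf algebra $K=H\rtimes\langle g\rangle$, where
$g$ is group-like of order $d$ and $ghg^{-1}=\varphi(h)$. In $K$ we have
$(ug)(hg^i)(vg)^{-1}=u\varphi(h)v^{-1}g^i$. So the trace $t(ug,vg)$, computed in $K$,
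equals $d\,t_\varphi(u,v)$. The claim follows from the first case applied to $K$.
\end{proof}

\subsection{Two further lemmas}

\begin{lemma}\label{lem:cyc}
Let $\tau$ be an operator of finite order on a finite-dimensional vector space. If
$\Tr(\tau)=0$, then $p$ divides $\Tr(\tau_{p'})$, and $\Tr(\tau_p^i\tau_{p'})=0$ for all
$i$ prime to $p$.
\end{lemma}

\begin{proof}
Let $\zeta$ and $\xi$ be primitive roots of unity of orders $\ord(\tau_p)$ and
$\ord(\tau_{p'})$. Comparing eigenvalues gives
$\Tr(\tau_{p'})\equiv\Tr(\tau)=0$ modulo $1-\zeta$. Hence a power of $\Tr(\tau_{p'})$ lies
in $p\mathbb{Z}[\xi]$. This ideal is radical, because $p$ is unramified in
$\mathbb{Z}[\xi]$, and the first claim follows. For the second claim, apply the Galois
automorphism $\zeta\mapsto\zeta^i$, $\xi\mapsto\xi$ to the equation $\Tr(\tau)=0$.
\end{proof}

\begin{lemma}\label{lem:pair}
Assume $p^2\nmid n$. If $v\in G(H)$ and $\gamma\in G(H^*)$ both have order $p$, then
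$\Tr(L_v\sigma^j)=0$ for all $j$.
\end{lemma}

\begin{proof}
The operator $h\mapsto\gamma\rightharpoonup h$ is an algebra automorphism of $H$ which
commutes with $\sigma$. It is the transpose of right multiplication by $\gamma$ on $H^*$.
By (F1), each of its $p$ eigenspaces has dimension $n/p$. Its fixed subalgebra $R$
satisfies $\Delta(R)\subset H\otimes R$.

Suppose $\gamma(v)=1$. Then $v\in R$, so $R$ is an $(H,k\langle v\rangle)$-Hopf module. By
(F1), $p$ divides $\dim R=n/p$, contrary to the assumption. Therefore $\gamma(v)\neq1$, and
$L_v\sigma^j$ maps each eigenspace to a different one. Its trace is thus zero.
\end{proof}

\section{Divisibility of traces}\label{sec:div}

\subsection{Primes dividing the order of $a$ or $\alpha$}

\begin{prop}\label{prop:p}
Let $p$ be a prime dividing $\ord(a)\ord(\alpha)$, and assume $p^2\nmid n$. Let $\tau$ be a
power of $\sigma$ with $\Tr(\tau)=0$. If $p$ is odd, or if $\tau_{p'}=\id$, then $p^2$
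divides $\Tr(\tau_{p'})$.
\end{prop}

\begin{proof}
Passing to $H^*$ replaces $\sigma$ by its transpose and exchanges the orders of $a$ and
$\alpha$. We may therefore assume that $p$ divides $\ord(a)$. By (F1), the Sylow
$p$-subgroup of $\langle a\rangle$ has order $p$. Let $v$ be a generator of it, and let
$H_0,\dots,H_{p-1}$ be the eigenspaces of $L_v$. They are preserved by $\sigma$, because
$\sigma(v)=v$.

We have $t_\tau(1,1)=\Tr(\tau)=0$. Lemma~\ref{lem:orth} then gives
$\Tr(L_{v^i}\tau)=t_\tau(v^i,1)=0$ for all $i$. The projection onto $H_j$ is a linear
combination of the $L_{v^i}$, so $\Tr(\tau|_{H_j})=0$. By Lemma~\ref{lem:cyc},
\begin{equation}\label{eq:onep}
p\ \text{ divides }\ \Tr(\tau_{p'}|_{H_j})\qquad\text{for all } j .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\Tr(L_{v^i}\tau_{p'})=0\qquad\text{for } 0<i<p .
\end{equation}
There are four cases.
\begin{enumerate}
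\item If $\tau_p=\id$, then $\tau_{p'}=\tau$ and the claim was proved above.
\item If $\tau_{p'}=\id$, the claim holds because $H$ is free over $k\langle v\rangle$.
\item If $p$ divides $\ord(\alpha)$, it follows from Lemma~\ref{lem:pair}.
\item In the remaining case $p$ is odd, $\tau_p\ne\id$, and $\Ad^\alpha$ has order prime to
$p$. By (F2), $(\sigma^2)_p$ is a power of $\Ad_v$. As $p$ is odd, the same holds for
$\sigma_p$, and hence for $\tau_p$. Each $\Ad_{v^i}$ with $0<i<p$ is therefore a power of
$\tau_p$ with exponent prime to $p$. Lemma~\ref{lem:cyc} gives
\[
t_{\tau_{p'}}(v^i,v^i)=\Tr(\Ad_{v^i}\tau_{p'})=0 ,
\]
and Lemma~\ref{lem:orth} yields $t_{\tau_{p'}}(v^i,1)=0$. This is \eqref{eq:claim}.
\end{enumerate}
By \eqref{eq:claim} we have $\Tr(\tau_{p'}|_{H_j})=\frac1p\Tr(\tau_{p'})$ for every $j$.
Together with \eqref{eq:onep} this proves the proposition.
\end{proof}

\subsection{The prime two}

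By (F2), the only other prime that can divide $\ord(\sigma)$ is $2$. For this prime we use
the integral.

\begin{prop}\label{prop:two}
Assume that $a$ and $\alpha$ have odd order. If a power $\tau$ of $\sigma$ has $2$-power
order and trace zero, then $4$ divides $n$.
\end{prop}

\begin{proof}
By (F2), $\sigma^2$ has odd order. As $\tau\neq\id$, it follows that $\tau=\sigma_2$ is an
involution. Its $(-1)$-eigenspace $H_-$ has dimension $n/2$, and we must show that this
number is even.

The bilinear form $b(x,y)=\lambda(xS(y))$ is non-degenerate. By (F3),
\[
b(y,x)=\lambda\big(S(xS^{-1}(y))\big)=c\,\lambda\big(xS^{-1}(y)a^\epsilon\big)=b(x,Ny),
\qquad N=c\,L_{a^{-\epsilon}}\sigma^{-1}.
\]
Applying this identity twice shows that $N$ preserves $b$. The operator
$cL_{a^{-\epsilon}}$ has odd order and commutes with $\sigma$. Hence $N$ has finite order
and $N_2=\tau$. So $H_-$ is the direct sum of the eigenspaces $E_\omega$ of $N$ for which
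the $2$-part of the root of unity $\omega$ is $-1$.

This set of eigenvalues is closed under inversion, and $b$ pairs $E_\omega$ perfectly with
$E_{\omega^{-1}}$. The eigenspaces with $\omega\ne-1$ therefore contribute an even number
to $\dim H_-$. On $E_{-1}$ the form $b$ is non-degenerate and skew-symmetric, so
$\dim E_{-1}$ is even as well.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\tau$ be a power of $\sigma$ of $p$-power order with $\Tr(\tau)=0$, and suppose
$p^2\nmid n$. If $p$ divides $\ord(a)\ord(\alpha)$, then Proposition~\ref{prop:p} shows
that $p^2$ divides $\Tr(\id)=n$, a contradiction. Otherwise $\sigma^2$ has order prime to
$p$ by (F2). Since $\tau\ne\id$, this forces $p=2$, and Proposition~\ref{prop:two} gives a
contradiction.
\end{proof}

The next statement locates the traces that would violate condition (3) in a non-semisimple
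Hopf algebra of square-free dimension.

\begin{thm}\label{thm:main}
Suppose that $H$ is non-semisimple and that $n$ is square-free. Let $\tau$ have minimal
order among the powers of $\sigma$ with trace zero. Then:
\begin{enumerate}
\item The order of $\tau$ has at least two distinct prime factors.
\item Every odd prime factor $p$ of $\ord(\tau)$ divides $n$, and $\Tr(\tau_{p'})$ is
non-zero and divisible by $p^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $\tau$ exists by (F4), and $\tau\neq\id$. Part (1) follows from
Theorem~\ref{thm:A}.

An odd prime factor $p$ of $\ord(\tau)$ divides $\ord(\sigma^2)$. By (F2) it divides
$\ord(a)\ord(\alpha)$, and so it divides $n$ by (F1). The order of $\tau_{p'}$ is smaller
than that of $\tau$, so $\Tr(\tau_{p'})\ne0$. This trace is divisible by $p^2$ by
Proposition~\ref{prop:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $H$ is semisimple, then $\sigma=\id$ by (F4), so (1) implies (2). Clearly (2) implies
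(3), and (3) implies (4) because $n$ is square-free. If $H$ is not semisimple, then by
Theorem~\ref{thm:main} the order of $\tau$ has an odd prime factor $p$, and
$\Tr(\tau_{p'})$ violates (4).
\end{proof}

\begin{cor}
A Hopf algebra of square-free dimension for which $S^2$ has prime power order is
semisimple.
\end{cor}

\begin{proof}
This follows from Theorem~\ref{thm:main}\,(1).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
For the Taft algebra of dimension $p^2$, the operator $S^2$ has order $p$ and trace zero.
So the exponent $2$ in Theorem~\ref{thm:A} is optimal.
\end{example}

\begin{example}\label{ex:excess}
Let $p\ne q$ be primes, and let $\omega$ be a primitive $pq$-th root of unity. Let $H$ be
generated by a group-like element $g$ and an element $x$, with
\[
g^{pq}=1,\qquad x^p=0,\qquad gxg^{-1}=\omega x,\qquad
\Delta(x)=x\otimes1+g^q\otimes x .
\]
This is a Hopf algebra of dimension $p^2q$ with basis $x^ig^j$, where $0\le i<p$ and
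$0\le j<pq$. In this basis one finds
\[
\Tr(\Ad_g)=pq\,\frac{1-\omega^p}{1-\omega}.
\]
Here $1-\omega$ is a unit, while $1-\omega^p$ is a non-unit dividing $q$. Thus
$\Tr(\Ad_g)$ is non-zero and does not divide $\dim H$. The failure occurs at the prime $q$,
which divides $\dim H$ only once. A proof of condition (3) in Theorem~\ref{thm:B} at a given
prime must therefore use either a special property of $S^2$ or the square-freeness of $n$
at the other primes.
\end{example}

\section{Application: finite tensor categories}\label{sec:cat}

Let $\cC$ be an integral finite tensor category over $k$ with $\FPdim\cC=n$. We recall the
construction of \cite[Secs.~2,\,3]{EN}.

Let $r$ be twice the order of the distinguished invertible object of $\cC$. The double dual
functor defines an action of $\mathbb{Z}/r$ on $\cC$. Let $\cD$ be the Drinfeld centre of
the equivariantisation. It is a pivotal factorisable category of dimension $r^2n^2$. It
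contains an invertible object $s$ of order $r$, whose monodromy defines a grading
$\cD=\bigoplus_{j\in\mathbb{Z}/r}\cD_j$.

A simple projective object $V\in\cD$ determines a character $\omega_V$ of the Grothendieck
ring of $\cD$, given by partial traces of the monodromy with $V$. Its codegree is
\[
f_V=\sum_U\omega_V(U^*)\,\omega_V(P_U),
\]
where $U$ runs over the simple objects of $\cD$ and $P_U$ is the projective cover of $U$.
Choose representatives $V_i$, $i\in I$, of the $\langle s\rangle$-orbits of simple
projective objects in $\cD_1$, and set
\[
d_i=\FPdim V_i,\qquad \phi_i=f_{V_i}/r^2,\qquad A_i=d_i^2\phi_i/n^2 .
\]
The $\phi_i$ are the \emph{reduced codegrees} of $\cC$. The set $I$ is non-empty, as it
contains the orbit of the Frobenius--Perron object of \cite{EGNO}, for which $\phi_i=n^2$.

\begin{prop}[{\cite[Lemmas~3.1,~3.2, Prop.~3.3]{EN}}]\label{prop:EN}
If $\cC$ is not semisimple, then the $\phi_i$ and the $A_i$ are non-zero algebraic
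integers, and
\[
\sum_{i\in I}d_i^2<n^2,\qquad
\sum_{i\in I}d_i^2A_i^m\in n^2\mathbb{Z}\quad\text{for all } m\ge1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\cC$ is semisimple, then $f_V=\FPdim\cD/(\FPdim V)^2$ for every simple object
$V\in\cD$; see \cite[Sec.~4]{EGNO}. Hence $n^2/\phi_i=d_i^2$ is an integer.

Conversely, suppose that $n$ is square-free, that every $\phi_i$ divides $n^2$, and that
$\cC$ is not semisimple. Fix a prime $p\mid n$. Choose a number field containing all
$\phi_i$, and let $\mathcal{O}$ be the localisation of its ring of integers at a prime above
$p$.

If $p\nmid d_i$, then $A_i$ is a unit of $\mathcal{O}$, because
$A_i\cdot(n^2/\phi_i)=d_i^2$. Choose $m\ge1$ such that $A_i^m\equiv1$ modulo
$p^2\mathcal{O}$ for all these $i$. If $p\mid d_i$, then $d_i^2$ and $d_i^2A_i^m$ both lie
in $p^2\mathcal{O}$. Proposition~\ref{prop:EN} now gives
\[
\sum_{i\in I}d_i^2\equiv\sum_{i\in I}d_i^2A_i^m\equiv0 \pmod{p^2\mathcal{O}} .
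\]
This holds for every prime $p\mid n$. As $n$ is square-free, $n^2$ divides the positive
integer $\sum_{i}d_i^2$. This contradicts the inequality in Proposition~\ref{prop:EN}.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[An]{An} N.~Andruskiewitsch, \emph{About finite dimensional Hopf algebras},
Contemp. Math. \textbf{294} (2002), 1--57.

\bibitem[BYZ]{BYZ} J.~Bao, Z.~Yu, Y.~Zheng, \emph{On quasi-triangular Hopf algebras of
square-free dimensions}, arXiv:2611.25676.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories
of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[EN]{EN} P.~Etingof, D.~Nikshych, \emph{Tensor categories of Frobenius--Perron
dimension $pq$}, arXiv:2612.48448.

\bibitem[LR1]{LR1} R.\,G.~Larson, D.\,E.~Radford, \emph{Finite dimensional cosemisimple Hopf
algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

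\bibitem[LR2]{LR2} R.\,G.~Larson, D.\,E.~Radford, \emph{Semisimple cosemisimple Hopf
algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[Ng1]{Ng1} S.-H.~Ng, \emph{Hopf algebras of dimension $pq$}, J. Algebra
\textbf{276} (2004), 399--406.

\bibitem[Ng2]{Ng2} S.-H.~Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc.
\textbf{133} (2005), 2237--2242.

\bibitem[NZ]{NZ} W.\,D.~Nichols, M.\,B.~Zoeller, \emph{A Hopf algebra freeness theorem},
Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Ra1]{Ra1} D.\,E.~Radford, \emph{The order of the antipode of a finite dimensional
Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem[Ra2]{Ra2} D.\,E.~Radford, \emph{The trace function and Hopf algebras}, J. Algebra
\textbf{163} (1994), 583--622.

\bibitem[RS]{RS} D.\,E.~Radford, H.-J.~Schneider, \emph{On the even powers of the antipode
of a finite-dimensional Hopf algebra}, J. Algebra \textbf{251} (2002), 185--212.

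\bibitem[ZLY]{ZLY} X.~Zhen, G.~Liu, J.~Yu, \emph{Hopf algebras of dimension $pq$ are
trivial}, arXiv:2611.39864.

\bibitem[Zhu]{Zhu} Y.~Zhu, \emph{Hopf algebras of prime dimension}, Int. Math. Res. Not.
\textbf{1994}, no.~1, 53--59.

\end{thebibliography}
\end{document}
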